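# Downward directedness of grounds without the axiom of choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Usuba proved in ZFC that the grounds of the universe are downward directed, and asked whether ZF proves this for symmetric grounds. We show that it does not. There is a model of ZF that is a Cohen extension of each of two definable inner models whose intersection contains no symmetric ground. It even has a proper class of Löwenheim–Skolem cardinals. We also show that the symmetric mantle can differ from the generic mantle. In the positive direction, a proper class of Löwenheim–Skolem cardinals together with any Kinna–Wagner principle implies directedness.

## 1. Introduction

An inner model $K$ of $W$ is a *ground* if $W$ is a set-generic extension of $K$. It is a *symmetric ground* if $W$ is a symmetric extension of $K$ by a set forcing. Neither model is required to satisfy choice. The *symmetric mantle* is the intersection of all symmetric grounds. The *generic mantle* is the intersection of all grounds of all generic extensions. We write $W_\alpha$ for the rank-initial segments of $W$.

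### Known results

Answering the central question of Fuchs, Hamkins and Reitz [FHR], Usuba [U1] proved in ZFC that any set-indexed family of ZFC-grounds has a common ground. Without choice, two grounds need not have a common ground [U2], and Usuba went on to study symmetric grounds [U3]. The best results I know of are the following.

* If choice can be forced (Blass's principle SVC), then the symmetric grounds are downward directed [U3].
* If there is a proper class of Löwenheim–Skolem cardinals (CLS), then grounds and symmetric grounds are uniformly definable [U2, U3]. SVC implies CLS.

Here an uncountable cardinal $\kappa$ of $W$ is *Löwenheim–Skolem* (LS) if, whenever $\gamma<\kappa\le\alpha$ and $x\in W_\alpha$, there are $\beta>\alpha$ and $X\prec W_\beta$ in $W$ such that:

* $W_\gamma\cup\{x\}\subseteq X$;
* the transitive collapse of $X$ belongs to $W_\kappa$;
* every function $W_\gamma\to X\cap W_\alpha$ in $W$ belongs to $X$.

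In [U3, §8] Usuba asks: "Without any assumption, are all symmetric grounds downward directed?" and "Does the symmetric mantle always coincide with the generic mantle?"

### New results

We answer both questions negatively.

**Theorem A.** *Let $V$ be a countable transitive model of ZFC. There are transitive models $M,N,W$ of ZF + CLS with the ordinals of $V$, and a real $d$ that is Cohen generic over both $M$ and $N$, such that*
$$W=M[d]=N[d]$$
*and no symmetric ground of $W$ is contained in $M\cap N$.*

Because CLS holds, $M$ and $N$ are definable in $W$, and the failure of directedness is a first-order statement. By the usual finite-fragment argument, it is consistent relative to ZF.

**Theorem B.** *Every countable transitive model of ZFC + $V{=}L$ extends to a model of ZF + CLS whose symmetric mantle contains a real outside its generic mantle.*

The Kinna–Wagner principle KWP says that, for some fixed $\xi$, every set injects into the iterated power set $\mathcal P^\xi(\eta)$ of some ordinal $\eta$. SVC implies KWP [KS]. The next theorem therefore extends Usuba's directedness theorem for SVC. It also shows that KWP must fail in the models of Theorems A and B.

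**Theorem C.** *Assume ZF + CLS + KWP. Every set-indexed family of symmetric grounds has a common symmetric ground. The symmetric mantle equals the generic mantle and is a model of ZF.*

The method also settles, as a by-product, the ground model definability problem for ZF ([GJ, Question 5.1], [U3, Question 8.1]). This problem is still listed as open in [KS].

**Theorem D.** *Every countable transitive model of ZFC extends to a model $M$ of ZF that is not definable in a Cohen extension $M[d]$, even with parameters from $M[d]$.*

### Sources of the ideas

The key idea comes from Gitman and Johnstone's proof that $H_{\kappa^+}$ can be undefinable in its Cohen extension [GJ, Main Theorem 2]. They move a generic filter by an automorphism computed from a further Cohen real. This changes the ground and leaves the extension unchanged.

We apply such an automorphism at the bottom of a class-length tower of generic sets. Towers of this kind go back to Monro [Mo]. Class-length versions are due to Karagila [Ka] and to Hayut and Shani [HS], and our use of reduced products at limit levels is suggested by [Ka]. The main work here is to build a tower that satisfies CLS.

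Theorem C uses the other idea of [GJ], the Mostowski collapse of a small set common to several grounds, in the form developed in [U2].

### Quoted facts

Let $W\models$ ZF. For an inner model $K$, let $K(X)$ be the least inner model containing $K\cup\{X\}$. Let $\mathrm{Col}(S)$ be the weakly homogeneous poset of finite partial functions from $\omega$ to $S$. A *$\delta$-ground* is a ground $M$ via a poset in $M_\delta$.

* **(F1)** An inner model $K$ is a symmetric ground of $W$ iff it is a ground of a generic extension of $W$. In that case $W=K(X)$ for a set $X$. If $K\subseteq K'$ are symmetric grounds of $W$, then $K$ is a symmetric ground of $K'$. [Gr; U3, §§4–5]
* **(F2)** If $W=K(X)$, then $\mathrm{HOD}_K^W$, where parameters from $K$ are allowed, is a symmetric ground of $W$. [Gr, §9.3, Theorem 1; see U3, §2]
* **(F3)** If $K$ is a symmetric ground of $W$, then for all large limit $\alpha$, every $\mathrm{Col}(W_\alpha)$-extension of $W$ is a $\mathrm{Col}(K_\alpha)$-extension of $K$. [Gr; U3, §4]
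* **(F4)** Set forcing preserves CLS [U2] and KWP [KS].
* **(F5)** Let $\delta$ be LS and let $M$ be a $\delta$-ground of $W$. If $\kappa>\delta$ is LS, then $M_\kappa$ determines $M$ among the $\delta$-grounds. Further, suppose that $\delta<\alpha<\beta$, that $W_\delta\cup\{\delta,M_{\alpha+1}\}\subseteq X\prec W_\beta$, and that every function $W_\delta\to X\cap W_\alpha$ belongs to $X$. Then $X\cap M_\alpha\in M$. [U2, §4]

## 2. Class symmetric extensions and twisting

Except in §7, $V$ is a countable transitive model of ZFC. Classes are definable over $V$, and cardinalities are computed in $V$.

Our systems consist of a class forcing $P$, a class group $\Gamma$ of automorphisms coded by sets, and a normal filter with a base of subgroups $\mathrm{fix}(s)$ indexed by *supports* $s$. The forcing $P$ is an increasing union of set-sized product factors $P_\theta$, for $\theta\ge1$. The group respects these factorizations and acts on each $P_\theta$ through a set-sized group. We write $p\restriction\theta$ for the projection to $P_\theta$, and $u\wedge r$ for the combination of conditions from disjoint factors.

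A support $s$ *supports* a name if $\mathrm{fix}(s)$ fixes that name. Let HS be the class of hereditarily supported names. For a set $T$ of names, put $T^\bullet=T\times\{1\}$ and $T^G=\{\tau^G:\tau\in T\}$. We write $\langle\tau,\rho\rangle^\bullet$ for the canonical name of a pair. Let $G$ meet all dense classes, and put $M=\mathrm{HS}^G$.

The atomic forcing relation is computed in the factors $P_\theta$, so it is definable. The usual recursion, with quantifiers ranging over HS, then defines $\Vdash$ for each formula and gives the truth and symmetry lemmas for $M$. We do not need $V[G]$ to satisfy ZF.

**Lemma 1.** *Suppose the following hold for every generic $G$.*

*(a) If $\vec\tau\in\mathrm{HS}$ are $P_\theta$-names and $p\Vdash\varphi(\vec\tau)$, then $p\restriction\theta\Vdash\varphi(\vec\tau)$.*

*(b) For each $\Gamma$-invariant set $T\subseteq\mathrm{HS}$, every $x\in M$ with $x\subseteq T^G$ has a name in HS contained in $T\times P_{\theta(T)}$. Here $T\mapsto\theta(T)$ is a fixed class function.*

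*Then $M\models$ ZF. Moreover, there is an increasing continuous class sequence of $\Gamma$-invariant sets $H_\gamma\subseteq\mathrm{HS}$ with $H_\gamma^G=M_\gamma$.*

*Proof.* Start with $H_0=\emptyset$, take unions at limits, and put
$$H_{\gamma+1}=H_\gamma\cup\{\tau\in\mathrm{HS}:\tau\subseteq H_\gamma\times P_{\theta(H_\gamma)}\}.$$
By (b) and induction, $H_\gamma^G=M_\gamma$. The name $H_\gamma^\bullet$ shows that $M_\gamma\in M$.

Suppose that $\dot x$ and the parameters of $\varphi$ are $P_\theta$-names in HS. By (a), the symmetric name
$$\{(\tau,p)\in\operatorname{dom}\dot x\times P_\theta: p\Vdash\tau\in\dot x\wedge\varphi(\tau)\}$$
witnesses Separation. Power Set follows.

For Collection, assign to each $(\tau,p)\in\operatorname{dom}\dot x\times P_\theta$ the least $\gamma$, if there is one, such that $p\Vdash\exists y\,(\operatorname{rank}y<\check\gamma\wedge\varphi(\tau,y))$. Let $\gamma^*$ be the supremum of these ordinals. By (a), $M_{\gamma^*}$ contains the required witnesses. The other axioms are immediate. ∎

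The next lemma is our form of the Gitman–Johnstone argument.

**Lemma 2 (twisting).** *Assume the hypotheses of Lemma 1. Let $d$ be generic over $V$ for Cohen forcing $\mathbb C$. Let $\sigma$ be an automorphism of $P$, definable in $(V[d],\in,V)$, which is forced to preserve each $P_\theta$ and to commute with $\Gamma$. Let $G$ be $P$-generic over $(V[d],\in,V)$, and put*
$$M=\mathrm{HS}^G,\qquad N=\mathrm{HS}^{\sigma G}.$$
*Then $d$ is generic over both models, and $M[d]=N[d]$.*

*Proof.* The filter $\sigma G$ is also generic over $(V[d],\in,V)$. By the product lemma, $d$ is generic over every $V[G\cap P_\theta]$, and hence over $M$. Likewise it is generic over $N$.

Fix $\theta$. For $P_\theta$-names $\tau\in\mathrm{HS}$, define recursively
$$\tau^*=\{(\langle\rho^*,\check u\rangle^\bullet,q): q\in P_\theta,\ u\in\mathbb C,\ \exists p\,[(\rho,p)\in\tau\text{ and }u\Vdash_{\mathbb C}\dot\sigma(\check q)\le\check p]\}.$$
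Since $\sigma$ commutes with $\Gamma$, we have $\pi(\tau^*)=(\pi\tau)^*$ for all $\pi\in\Gamma$. Hence $\tau^*\in\mathrm{HS}$. By induction, $(\tau^*)^G$ is a $\mathbb C$-name in $M$ whose value under $d$ is $\tau^{\sigma G}$.

Thus $N\subseteq M[d]$, and so $N[d]\subseteq M[d]$. For the reverse inclusion, use $\sigma^{-1}$ and $\sigma G$. ∎

## 3. The tower

Level $0$ of the tower is a set of generic reals. Level $\alpha>0$ is a set of generic subsets of the reduced product of the earlier levels.

**The base.** Let $C$ be one of two posets.

* The *Cohen base* is the finite-support product of $\omega$ copies of $2^{<\omega}$.
* The *Sacks base* is Sacks forcing, followed by the finite-support product of $\omega$ copies of the Sacks forcing of the extension. A condition is a perfect tree together with a finite partial function from $\omega$ into a fixed, sufficiently large set of names for perfect trees.

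Only the Cohen base is needed for Theorem A. In both cases $\mathrm{Sym}(\omega)$ permutes the $\omega$ copies, and $\dot c_n$ names the real added by the $n$th copy. For $u\in C$, let $u|k$ result from deleting the copies with index at least $k$.

**The higher levels.** We use increasing regular cardinals $\kappa_\alpha$, with $\kappa_0=\omega$. A *support* is a function $s$ on the ordinals such that $s(\alpha)<\kappa_\alpha$ for all $\alpha$ and $s(\alpha)=0$ for all large $\alpha$. It is coded by a set. We use the following observation repeatedly:

> Fewer than $\kappa_\zeta$ supports, all vanishing below $\zeta$, have a support as their pointwise supremum.

For $\alpha>0$, let $B_\alpha$ be $\prod_{\beta<\alpha}\kappa_\beta$ modulo agreement on a nonempty final segment of $\alpha$. We identify $B_{\zeta+1}$ with $\kappa_\zeta$. Put
$$B_\alpha(s)=\{[f]: f(\beta)<s(\beta)\text{ on a nonempty final segment of }\alpha\},$$
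$$D(s)=\bigcup_{\alpha>0}\{\alpha\}\times B_\alpha(s)\times s(\alpha).$$
Each $D(s)$ is a set. A point $(\alpha,b,\xi)$ has *level* $\alpha$ and *row* $b$. The part of $D(s)$ on levels above $\zeta$ depends only on the values $s(\alpha)$ for $\alpha\ge\zeta$.

Let $R$ consist of all functions into $2$ whose domain is contained in some $D(s)$, ordered by extension. Put $P=C\times R$. Let $P_\theta$ be the factor consisting of $C$ and the levels below $\theta$.

**The symmetries.** Let $\Gamma_\theta=\prod_{\alpha<\theta}\mathrm{Sym}(\kappa_\alpha)$ and $\Gamma=\bigcup_\theta\Gamma_\theta$, extending sequences by identities. An element $\pi$ acts on $C$ through $\pi_0$. It acts on $R$ through
$$(\alpha,[f],\xi)\mapsto\big(\alpha,[\langle\pi_\beta(f(\beta)):\beta<\alpha\rangle],\pi_\alpha(\xi)\big).$$
Let $\mathrm{fix}(s)$ consist of those $\pi$ for which each $\pi_\alpha$ is the identity on $s(\alpha)$. This group fixes $D(s)$ pointwise. By regularity of the $\kappa_\alpha$, these groups generate a normal filter.

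The action of $\pi$ on $P_\theta$ depends only on $\pi\restriction\theta$. Hence every $P_\theta$-name in HS has a support vanishing from $\theta$ on.

Since $P_\alpha$ and $\Gamma_\alpha$ depend only on the earlier cardinals, we can choose the $\kappa_\alpha$ recursively so that, for both bases,
$$\kappa_\alpha>|P_\alpha|+|\Gamma_\alpha|\qquad(\alpha\ge1).\tag{1}$$

For $p=(u,r)$, put $p|s=(u|s(0),\,r\restriction D(s))$.

**Lemma 3.** *If $s$ supports $\vec\tau\in\mathrm{HS}$ and $p\Vdash\varphi(\vec\tau)$, then $p|s\Vdash\varphi(\vec\tau)$.*

*Proof.* Let $q\le p|s$. Choose a support $t\ge s$ with $p=p|t$ and $q=q|t$. Choose $\pi\in\mathrm{fix}(s)$ so that each $\pi_\alpha$ moves $t(\alpha)\setminus s(\alpha)$ outside $t(\alpha)$.

Let $(\alpha,[f],\xi)\in D(t)\setminus D(s)$. Either $\xi\in t(\alpha)\setminus s(\alpha)$, or $f(\beta)\in t(\beta)\setminus s(\beta)$ for cofinally many $\beta<\alpha$. In both cases $\pi$ moves the point outside $D(t)$. It likewise moves the base coordinates in $t(0)\setminus s(0)$ outside $t(0)$.

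So $\pi p$ and $q$ overlap only in $p|s$, and they are compatible. Since $\pi p\Vdash\varphi(\vec\tau)$, no extension of $p|s$ forces the negation. ∎

Fix a generic $G$, with $C$-part $g$, and put $M=\mathrm{HS}^G$. Write $g|k=\{u|k:u\in g\}$. For every support $e$, the conditions defined on all of $D(e)$ are dense. Thus the restriction of the generic function to $D(e)$ is itself a condition in $G$. In particular, it lies in $V$.

**Lemma 4.** *Let $\zeta\ge1$ and let $e$ be a support. Let $r\in G$ be the restriction of the generic function to the points of $D(e)$ of level above $\zeta$. Suppose that $\vec\tau\in\mathrm{HS}$ has a support $s$ with $s(\alpha)\le e(\alpha)$ for all $\alpha\ge\zeta$. Then*
$$M\models\varphi(\vec\tau^{\,G})\iff\exists u\in G\cap P_{\zeta+1}\ \big(u\wedge r\Vdash\varphi(\vec\tau)\big).$$

*Proof.* The points of $D(s)$ above level $\zeta$ lie in $D(e)$. So $(p\restriction(\zeta+1))\wedge r\le p|s$ for every $p\in G$. Apply Lemma 3 and the truth lemma. ∎

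**Lemma 5.**

1. *The hypotheses of Lemma 1 hold, so $M\models$ ZF.*
2. *Every $x\in M$ with $x\subseteq V$ belongs to $V[g|k]$ for some finite $k$.*
3. *If $T\subseteq\mathrm{HS}$ is a set in $V$ and $|T|<\kappa_\zeta$, where $\zeta\ge1$, then $T^G\cap\mathrm{Ord}$ has order type less than $\kappa_{\zeta+1}$.*
4. *If $H_\gamma$ consists of $P_\zeta$-names, then the range of any $h:M_\gamma\to\mathrm{Ord}$ in $M$ is covered by a set in $V$ of size at most $|H_\gamma\times P_{\zeta+1}|$.*

*Proof.* (1) Hypothesis (a) follows from Lemma 3. For (b), let $T$ be an invariant set of $P_\zeta$-names, and let $e$ support a name $\dot x$ for $x\subseteq T^G$. With $r$ as in Lemma 4, the name
$$\{(\tau,u)\in T\times P_{\zeta+1}:u\wedge r\Vdash\tau\in\dot x\}$$
is supported by $e$ and has value $x$.

(2) Let $s$ support $\dot x$, and let $r$ be the generic function restricted to $D(s)$. By Lemma 3, $y\in x$ iff $u\wedge r\Vdash\check y\in\dot x$ for some $u\in g|s(0)$.

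(3) Choose a support for each name in $T$. A single support $e$ bounds all of these from $\zeta$ on. By Lemma 4, every ordinal $\xi\in T^G$ satisfies $u\wedge r\Vdash\tau=\check\xi$ for some $(\tau,u)\in T\times P_{\zeta+1}$. The set of all such $\xi$ lies in $V$ and has size less than $\kappa_{\zeta+1}$.

(4) Argue as in (3), with $e$ supporting $\dot h$ and with the formula $\dot h(\tau)=\check\xi$ for $\tau\in H_\gamma$. ∎

**Lemma 6.** *For every $\theta\ge1$ we have $M\not\subseteq V[G\cap P_\theta]$. If $d$ is a Cohen real and $G$ is generic over $(V[d],\in,V)$, then also $M\not\subseteq V[d][G\cap P_\theta]$.*

*Proof.* We define names $\dot a_{\alpha,\xi}$ for $\xi<\kappa_\alpha$, starting with $\dot a_{0,n}=\dot c_n$. For $\alpha>0$ and $f\in\prod_{\beta<\alpha}\kappa_\beta$, let $\dot f$ be the canonical name for $\langle\dot a_{\beta,f(\beta)}:\beta<\alpha\rangle$. For $b\in B_\alpha$, put $\dot b=\{\dot f:f\in b\}^\bullet$. Finally, put
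$$\dot a_{\alpha,\xi}=\{(\dot b,\ \{(\alpha,b,\xi)\mapsto1\}):b\in B_\alpha\}.$$
By induction, $\pi\dot a_{\alpha,\xi}=\dot a_{\alpha,\pi_\alpha(\xi)}$. For $f\in b$, the support $f+1$, extended by zeros, supports both $\dot f$ and $\dot b$. So all these names are in HS.

Every condition leaves some row untouched at each level $\alpha$, because $[s\restriction\alpha]\notin B_\alpha(s)$. By density and induction on $\alpha$, the maps $b\mapsto\dot b^G$ and $\xi\mapsto\dot a_{\alpha,\xi}^G$ are therefore injective.

The map $b\mapsto\dot b^G$ on $B_\theta$ lies in $V[G\cap P_\theta]$. From this map and $\dot a_{\theta,0}^G\in M$ one computes the set of $b$ such that the generic function has value $1$ at $(\theta,b,0)$. By density, this set is not in $V[G\cap P_\theta]$. Under the stronger genericity assumption, it is not in $V[d][G\cap P_\theta]$. ∎

## 4. Löwenheim–Skolem cardinals in the tower

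We construct elementary submodels from small symmetric sets of names. The closure step resembles Easton's lemma. However, the levels from $\zeta+1$ on are not ${<}\kappa_{\zeta+1}$-closed. We recover the closure by replacing each witness with its orbit under $\Gamma_{\zeta+1}$, which bounds the rows that matter.

**Lemma 7.** *Let $\zeta\ge1$ and $\eta=\zeta+1$. Let $T\subseteq H_\beta$ with $|T|<\kappa_\zeta$, and let $p\in P$. There are $q\le p$ with $q\restriction\eta=p\restriction\eta$, and $S\subseteq H_\beta$ with $|S|<\kappa_\eta$, such that the following holds whenever $q\in G$. If $\vec a\in T^G$ and $M_\beta\models\exists y\,\varphi(y,\vec a)$, then there is a witness in $(\Gamma_\eta S)^G$.*

*Proof.* Fix $\theta>\eta$ such that $p\in P_\theta$ and $H_\beta$ consists of $P_\theta$-names. Choose supports $s_\tau$ for $\tau\in T$. Choose $\varepsilon<\kappa_\zeta$ above all the $s_\tau(\zeta)$ and above all rows that $p$ uses at level $\eta$.

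Let $R^*$ be the set of conditions in $P_\theta$ that live on levels at least $\eta$ and use only rows below $\varepsilon$ at level $\eta$. Each has its domain in some $D(s)$ with $s(\zeta)=\varepsilon$ and $s$ vanishing below $\zeta$. Hence $R^*$ is closed under unions of descending sequences of length less than $\kappa_\eta$.

For $\rho\in H_\beta$, let $\psi(\varphi,\vec\tau,\rho)$ be the statement
$$\exists y\in(\Gamma_\eta\rho)^\bullet\ \big(H_\beta^\bullet\models\varphi(y,\vec\tau)\big).$$
Enumerate all triples $(\varphi,\vec\tau,u)$ with $\vec\tau\in T^{<\omega}$ and $u\in P_\eta$. By (1), there are fewer than $\kappa_\eta$ of them.

Build a descending sequence $\langle r_j\rangle$ in $R^*$. Start with the part of $p$ on levels at least $\eta$, and take unions at limits. At the $j$th triple, choose if possible $r_{j+1}\le r_j$ in $R^*$ and $\rho_j\in H_\beta$ such that
$$u\wedge r_{j+1}\Vdash\psi(\varphi,\vec\tau,\rho_j).$$
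Otherwise put $r_{j+1}=r_j$. Let $q=(p\restriction\eta)\wedge\bigcup_jr_j$, and let $S$ be the set of the chosen $\rho_j$.

Suppose that $q\in G$ and $M_\beta\models\varphi(\rho^G,\vec\tau^{\,G})$, with $\rho\in H_\beta$ and $\vec\tau\in T^{<\omega}$. Let $t$ be a support of $\rho$ with its values below $\eta$ replaced by $0$. Then $t$ supports $(\Gamma_\eta\rho)^\bullet$. Indeed, an element of $\mathrm{fix}(t)$ is the product of an element of $\Gamma_\eta$ and an element that fixes $\rho$ and commutes with $\Gamma_\eta$.

Thus the parameters of $\psi(\varphi,\vec\tau,\rho)$ have a common support $s$ with $s(\zeta)\le\varepsilon$. By Lemma 3, this statement is forced by some $u\wedge r\in G$ with $u\in P_\eta$ and $r\in R^*$.

Let $j$ be the index of $(\varphi,\vec\tau,u)$. Since $r$ and $r_j$ are both in $G$, the pair $(r\cup r_j,\rho)$ was an available choice at stage $j$. So a choice was made at that stage. As $u\wedge r_{j+1}\in G$, there is a witness in $(\Gamma_\eta\rho_j)^G$. ∎

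**Proposition 8.** *$M\models$ CLS.*

*Proof.* Given $\gamma$, choose $\zeta$ such that $H_\gamma$ consists of $P_\zeta$-names. Choose an uncountable regular $\lambda>\gamma$ with $\lambda>|H_\gamma\times P_{\zeta+1}|$. Make the least choices.

Define a continuous sequence $\langle\zeta_i:i\le\lambda\rangle$, writing $\eta_i=\zeta_i+1$ and $\nu_i=\kappa_{\eta_i}$. Put $\zeta_0=\lambda$, and let $\zeta_{i+1}>\zeta_i$ be least with $\kappa_{\zeta_{i+1}}>|H_{\nu_i}|$. Set $F(\gamma)=\nu_\lambda$.

Let $\kappa>|C|$ be a cardinal of $V$ closed under $F$. There is a proper class of such $\kappa$, and they remain cardinals in $M$ by Lemma 5(2). We show that $\kappa$ is LS in $M$.

Let $\gamma<\kappa\le\alpha$ and $x\in M_\alpha$. Take $\beta>\alpha$ regular in $V$, and a name $\dot x\in H_\beta$ for $x$.

*Construction.* Below any condition $p$, we construct $q_i,T_i,e_i$ in $V$, for $i\le\lambda$, such that:

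* the $q_i$ descend and agree with $p$ on $P_{\lambda+1}$;
* the sets $T_i\subseteq H_\beta$ increase continuously, and $|T_i|<\kappa_{\zeta_i}$;
* $e_i$ vanishes below $\lambda$ and supports $T_i^\bullet$.

Start with $q_0=p$, $T_0=\emptyset$ and $e_0=0$.

Given stage $i$, apply Lemma 7 to $\zeta_i,T_i,q_i$ to obtain $q_{i+1}$ and $S_i$. Since $\beta$ is regular and $|T_i|<\beta$, we have $T_i^\bullet\in H_\beta$. Put
$$U_i=T_i\cup S_i\cup\{\dot x,T_i^\bullet\},\qquad T_{i+1}=\Gamma_{\eta_i}U_i\cup H_{\nu_i}.$$
The size bound follows from (1) and the choice of $\zeta_{i+1}$. Since $|U_i|<\kappa_{\eta_i}$, there is a support $e_{i+1}$ that vanishes below $\eta_i$ and, from $\eta_i$ on, bounds a support of each name in $U_i$. By the orbit argument in Lemma 7, it supports $T_{i+1}^\bullet$.

At a limit $i$, take the unions of the $q_j$ and of the $T_j$, and the supremum of the $e_j$. This gives a condition and a support, because $i\le\lambda<\kappa_\lambda$ and the conditions change only on levels above $\lambda$. Also
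$$|T_i|\le\sum_{j<i}\kappa_{\zeta_j}\le|\Gamma_{\zeta_i}|<\kappa_{\zeta_i}.$$

*Verification.* Since $p$ was arbitrary, there is such a construction with $q_\lambda\in G$. Put $X_i=T_i^G$ and $X=X_\lambda$. The sequence $\langle X_i:i\le\lambda\rangle$ belongs to $M$, since $e_\lambda$ supports its canonical name. We have $M_\gamma\cup\{x\}\subseteq X$, and $M_{\nu_i}\cup\{X_i\}\subseteq X$ for all $i<\lambda$.

For limit $i\le\lambda$, the Tarski–Vaught test gives $X_i\prec M_\beta$. The rank of the transitive collapse of $X_i$ is the order type of $X_i\cap\mathrm{Ord}$. By Lemma 5(3), this collapse belongs to $M_{\nu_i}$. In particular, the collapse of $X$ belongs to $M_\kappa$.

Finally, let $h:M_\gamma\to X$ be in $M$. Apply Lemma 5(4) to the function $z\mapsto\min\{i:h(z)\in X_i\}$. By the choice of $\lambda$, we get $\operatorname{ran}h\subseteq X_i$ for some limit $i<\lambda$. The collapsing map $k$ of $X_i$ belongs to $X$ by elementarity. Also $k\circ h\in M_{\nu_i}\subseteq X$. Hence $h=k^{-1}\circ(k\circ h)\in X$. ∎

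## 5. Proof of Theorem A

Use the Cohen base. Let $d:2^{<\omega}\to2$ be Cohen generic over $V$, and let $G$ be $P$-generic over $(V[d],\in,V)$. Define an automorphism of the tree $2^{<\omega}$ by
$$\sigma(w)(n)=w(n)+d(w\restriction n)\pmod 2.$$
Let $\sigma$ act in this way on every coordinate of $C$, and trivially on $R$. It preserves each $P_\theta$ and commutes with $\Gamma$.

Put $M=\mathrm{HS}^G$ and $N=\mathrm{HS}^{\sigma G}$. By Lemma 2, $M[d]=N[d]$. Call this model $W$. All three models satisfy ZF + CLS, by Lemma 5, Proposition 8 and (F4).

**Claim.** $M\cap N=V$.

Otherwise, take $x\in(M\cap N)\setminus V$ of least rank. Then $x\subseteq V$. By Lemma 5(2), for some $k$,
$$x\in V[c_0,\dots,c_{k-1}]\cap V[\sigma c_0,\dots,\sigma c_{k-1}].$$
Choose $m$ such that the nodes $c_i\restriction m$, for $i<k$, are distinct. Then all the nodes $c_i\restriction n$, for $i<k$ and $n\ge m$, are distinct. Since $d$ is Cohen generic over $V[c_0,\dots,c_{k-1}]$, so is
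$$\langle d(c_i\restriction n):i<k,\ n\ge m\rangle.$$
Adding the $c_i$ and prefixing finitely many bits preserves genericity. So $\langle\sigma c_i:i<k\rangle$ is Cohen generic over $V[c_0,\dots,c_{k-1}]$. Mutually generic extensions intersect in the ground model, so $x\in V$. This proves the claim.

Suppose now that $K\subseteq M\cap N$ is a symmetric ground of $W$. By (F1), $W=K(X)$ for some $X\in W$. This $X$ belongs to $V[d][G\cap P_\theta]$ for some $\theta$. Since $K\subseteq V$, we obtain
$$M\subseteq W=K(X)\subseteq V[d][G\cap P_\theta].$$
This contradicts Lemma 6. ∎

## 6. Proof of Theorem B

Assume that $V$ satisfies $V{=}L$. Let $C$ be the Cohen base and $C'$ the Sacks base. Let $g\times g'\times J$ be generic for $C\times C'\times R$. Let $M$ and $M'$ be the tower models given by $g\times J$ and $g'\times J$. Both satisfy ZF + CLS.

Let $x$ be the first Sacks real added by $g'$. We show that $x$ separates the two mantles of $M'$.

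**The real $x$ is not in the generic mantle of $M'$.** For $u\in C'$, let $\tilde u$ result from replacing each coordinate index $n$ by the Cohen real $c_n$. It has a canonical name $\dot u\in\mathrm{HS}$, and $u\mapsto\dot u$ is $\Gamma$-equivariant. So the copy $\{\tilde u:u\in C'\}$ of $C'$, with its order, belongs to $M$.

By the product lemma, $g'$ is generic over each $V[(g\times J)\cap P_\theta]$. Hence $x\notin M$, and $\tilde g'=\{\tilde u:u\in g'\}$ is generic over $M$. Symmetrically, reindexing $C$ by the Sacks reals gives a filter $\tilde g$ that is generic over $M'$.

Let $M''$ be the class of values of hereditarily symmetric names for $C\times C'\times R$, under the diagonal action. It includes $M\cup M'\cup\{\tilde g,\tilde g'\}$. For such a name $\tau$, define
$$\tau^*=\{(\langle\rho^*,\dot u\rangle^\bullet,p):(\rho,p\wedge u)\in\tau,\ p\in C\times R,\ u\in C'\}.$$
This translation is equivariant, and $((\tau^*)^{g\times J})^{\tilde g'}$ is the value of $\tau$. So $M''\subseteq M[\tilde g']$. Symmetrically, $M''\subseteq M'[\tilde g]$. It follows that $M[\tilde g']=M'[\tilde g]$.

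Thus $M$ is a ground of a generic extension of $M'$, and it omits $x$.

**The real $x$ is in the symmetric mantle of $M'$.** Let $K$ be a symmetric ground of $M'$. Then $V\subseteq K$, since $V$ is the constructible universe of $M'$. Also $K\ne V$, by (F1) and Lemma 6.

An element of $K\setminus V$ of least rank is a subset of $V$. So $K$ contains a set of ordinals $y\notin V$. By Lemma 5(2), $y\in V[g'|k]$ for some $k$. It remains to show that $x\in V[y]$. We use the standard fusion technique for iterated Sacks forcing [BL].

For a perfect tree $T$ and $s\in2^n$, let $T*s$ be the subtree obtained by following $s$ at the first $n$ splittings. For a condition $p=(T,\dot S_0,\dots,\dot S_{k-1})$ and $v=(s,s_0,\dots,s_{k-1})\in(2^n)^{k+1}$, put
$$p*v=(T*s,\dot S_0*s_0,\dots,\dot S_{k-1}*s_{k-1}).$$
Write $q\le_np$ if $q*v\le p*v$ for all such $v$.

Any $r\le p*v$ can be amalgamated into a condition $q\le_np$ with $q*v\le r$. To do this, replace $T*s$ by the first tree of $r$. Below that tree, replace each $\dot S_i*s_i$ by the corresponding tree of $r$. Up to equivalence, this leaves $p*v'$ unchanged whenever $v'$ and $v$ have different first entries.

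Let $p_0$ force that $\dot y$ is a set of ordinals outside $V$. No extension of $p_0$ decides all the statements $\check\xi\in\dot y$. Hence any two extensions of $p_0$ have further extensions that decide one such statement oppositely.

Given $p_n$, finitely many amalgamations therefore give $p_{n+1}\le_np_n$ with the following property. Whenever $v,v'\in(2^n)^{k+1}$ have different first entries, $p_{n+1}*v$ and $p_{n+1}*v'$ decide some statement $\check\xi\in\dot y$ oppositely. Let $q$ be the fusion of the $p_n$. By density, we may assume that $q\in g'|k$.

For each $n$, the generic contains $q*v$ for some $v\in(2^n)^{k+1}$. Comparing $y$ with these decisions determines the first entry of $v$. These first entries determine $x$. Thus $x\in V[y]\subseteq K$. ∎

## 7. Proof of Theorem C

**Proposition 9.** *Work in a model $U$ of ZF + CLS + KWP. Let $\langle M^i:i\in I\rangle$ be a nonempty, set-indexed, uniformly definable family of grounds. Suppose that $K=\bigcap_iM^i$ is an inner model of ZF. Then $U=K(U_\nu)$ for some $\nu$.*

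*Proof.* We first prove the following statement.

> $(*)$ For every $\nu$ there is $\nu'$ such that, for every $T\in K$, every subset of $T\times U_\nu$ belongs to $K(U_{\nu'})$.

Choose LS cardinals $\delta<\kappa<\nu'$ above $\nu$, such that $I\subseteq U_\delta$ and every $M^i$ is a $\delta$-ground. Let $A\subseteq T\times U_\nu$. Choose a limit $\alpha>\nu'$ with $T\in K_\alpha$.

Use $\kappa$ to obtain an elementary submodel $X$ of a large rank-initial segment of $U$ such that:

* $U_\delta\subseteq X$, and $X$ contains $\delta$, $T$, $A$ and $\langle M^i_{\alpha+1}:i\in I\rangle$;
* $X$ contains every function $U_\delta\to X\cap U_\alpha$;
* the transitive collapse of $X$ is in $U_\kappa$.

By (F5), $X\cap M^i_\alpha\in M^i$ for every $i$.

For $a,b\in T$, say that $a\mathrel Eb$ if $a$ and $b$ belong to the same members of $X\cap\mathcal P(T)$. We claim that $E\in K$.

Fix $i$. By the truth lemma, each $B\subseteq T$ has the form $\bigcup_{p\in G}B_p$, where $G$ is a generic filter and $p\mapsto B_p$ is a function in $M^i_\alpha$ with domain contained in $U_\delta$. If $B\in X$, then elementarity gives such a function in $X$. All its values lie in $X\cap M^i_\alpha$, since $U_\delta\subseteq X$. Therefore $E$ is already determined by $X\cap M^i_\alpha\cap\mathcal P(T)$, which belongs to $M^i$. So $E\in M^i$ for every $i$, proving the claim.

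The quotient $Q=T/E$ lies in $K$. In $U$ there is an injection $j:Q\to U_\kappa$: send the class of $a$ to the set of collapses of those $B\in X\cap\mathcal P(T)$ that contain $a$.

Now use $\nu'$ to obtain a second submodel $Y$. It has the first two properties of $X$, includes $U_\kappa\cup\{j\}$, and has its transitive collapse in $U_{\nu'}$. Then $Q\subseteq Y$. By (F5), the set
$$Z=Y\cap K_\alpha=(Y\cap M^i_\alpha)\cap K_\alpha$$
belongs to every $M^i$, and hence to $K$.

Since $K_\alpha$ is transitive, the collapsing map of $Y$ restricts to the collapsing map $k$ of $Z$. Thus $k\in K$. As $Q\subseteq Z$, the function $f(a)=k([a]_E)$ is defined on $T$ and belongs to $K$.

For $v\in U_\nu$, the section $\{a:(a,v)\in A\}$ lies in $X$, so it is a union of $E$-classes. Hence $A$ is recovered from $f$ and the set
$$\{(f(a),v):(a,v)\in A\}\in U_{\nu'}.$$
This proves $(*)$.

Next we show, by induction on $\xi$, that $\mathcal P^\xi(\mathrm{Ord})\subseteq K(U_\nu)$ for some limit $\nu$. A similar induction propagates SVC in [DGK]. The case $\xi=0$ is trivial, and limit steps follow from Replacement.

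Suppose that $\nu$ works for $\xi$, and let $x\subseteq\mathcal P^\xi(\mathrm{Ord})$ be a set. Then $x\subseteq y$ for some nonempty $y\in K(U_\nu)$. By the construction of $K(U_\nu)$, this model contains a surjection $T\times U_\nu\to y$ with $T\in K$. Applying $(*)$ to the preimage of $x$ gives $x\in K(U_{\nu'})$. So $\nu'$ works for $\xi+1$.

Under KWP there is a fixed $\xi$ such that every set is recovered by Mostowski collapse from a code in $\mathcal P^\xi(\mathrm{Ord})$ [KS, §3]. Hence $U=K(U_\nu)$ for some $\nu$. ∎

*Proof of Theorem C.* Let $W$ be the universe, and let $\alpha$ be a limit ordinal. Let $U$ be a $\mathrm{Col}(W_\alpha)$-extension of $W$. By (F4), $U$ satisfies CLS + KWP.

In $U$, let $\mathcal F$ be the family of all grounds $M$ such that $U$ is a $\mathrm{Col}(M_\alpha)$-extension of $M$. This family contains $W$ and is definable from $\alpha$. By (F5), it is set-indexed. Put $K^\alpha=\bigcap\mathcal F$.

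We use homogeneity as in the analysis of the generic mantle in [FHR]. If $M\in\mathcal F$, then every subset of $M$ that is definable in $U$ from parameters in $M$ belongs to $M$. Hence every subset of $K^\alpha$ that is definable in $U$ from parameters in $K^\alpha$ belongs to $K^\alpha$.

In particular, $K^\alpha$ contains its own rank-initial segments. It is also transitive and closed under the Gödel operations, so it is an inner model of ZF. Induction on rank gives $\mathrm{HOD}^U_{K^\alpha}=K^\alpha$. By homogeneity, $K^\alpha$ is a definable class of $W$ that does not depend on the generic.

Proposition 9 and (F2) show that $K^\alpha$ is a symmetric ground of $U$. By (F1), it is a symmetric ground of every member of $\mathcal F$, including $W$.

By (F3) and Replacement, any set-indexed family of symmetric grounds of $W$ is contained in $\mathcal F$ once $\alpha$ is large enough. This proves directedness.

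Finally, let $M$ be a ground of a generic extension $W[G]$. Apply (F3) in $W[G]$ to both $W$ and $M$. It follows that $K^\alpha\subseteq M$ for large $\alpha$. So the symmetric mantle is contained in the generic mantle, and the reverse inclusion follows from (F1). Under CLS, the generic mantle is a model of ZF [U2, §5]. ∎

## 8. Proof of Theorem D

We use a simpler system. Let $P$ be the finite-support class product of the posets of partial functions $\kappa_\alpha\to2$ with bounded domain. Let $P_\theta$ be the product of the factors below $\theta$. Choose the $\kappa_\alpha$ regular and increasing, with $\kappa_\alpha>|P_\alpha|$.

An element of $\Gamma$ flips the bits in a bounded subset of $\kappa_\alpha$, for finitely many $\alpha$. A support is a finite set $F$ of ordinals, and $\mathrm{fix}(F)$ consists of the elements that are trivial on the coordinates in $F$.

**The hypotheses of Lemma 1.** If $F$ supports $\vec\tau$ and $p\Vdash\varphi(\vec\tau)$, then $p\restriction F\Vdash\varphi(\vec\tau)$. Indeed, a flip outside $F$ makes $p$ compatible with any given extension of $p\restriction F$. This gives (a).

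For (b), choose $\theta$ such that $T$ consists of $P_\theta$-names and $|T|<\kappa_\theta$. Let $F$ support a name $\dot x$ for $x\subseteq T^G$. The product $Q$ of the factors in $F\setminus\theta$ is ${<}\kappa_\theta$-closed. So some $r\in G\cap Q$ has the following property for every $(\tau,u)\in T\times P_\theta$: either $u\wedge r\Vdash\tau\in\dot x$, or no $r'\le r$ in $Q$ satisfies $u\wedge r'\Vdash\tau\in\dot x$. By the preceding paragraph,
$$\{(\tau,u)\in T\times P_\theta:u\wedge r\Vdash\tau\in\dot x\}$$
is a name for $x$. It is supported by $F$. Thus $M=\mathrm{HS}^G$ satisfies ZF.

**Undefinability.** Let $d\in2^\omega$ be Cohen generic over $V$, and take $G$ generic over $(V[d],\in,V)$. Suppose that $\varphi(y,a)$ defines $M$ in $M[d]$. Write $a=\dot a^d$ and $\dot a=\tau^G$, with $\tau\in\mathrm{HS}$. By genericity of $d$, there is $u\in\mathbb C$ with $u\subseteq d$ such that
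$$M\models\text{“for every }y,\ u\Vdash_{\mathbb C}\varphi(\check y,\dot a)\text{”}.\tag{2}$$
Let $p\in G$ force this. Choose a limit $\theta$ such that $p\in P_\theta$ and $\tau$ is a $P_\theta$-name.

Let $\sigma$ flip *all* the bits of coordinate $\theta+n$, for each $n$ with $d(n)=1$. Since conditions have finite support, $\sigma$ is an automorphism of $P$. It commutes with $\Gamma$. By Lemma 2, $N=\mathrm{HS}^{\sigma G}$ satisfies $N[d]=M[d]$.

We have $p\in\sigma G$ and $\tau^{\sigma G}=\dot a$, so (2) also holds in $N$. Therefore every $y\in N$ satisfies $\varphi(y,a)$ in $M[d]$. That is, $N\subseteq M$.

Let $\dot E_n$ be the canonical name for the set of bounded modifications of the generic function at coordinate $\theta+n$. These names are $\Gamma$-invariant. So both $\langle\dot E_n^G:n<\omega\rangle$ and $\langle\dot E_n^{\sigma G}:n<\omega\rangle$ belong to $M$. They differ at $n$ exactly when $d(n)=1$. Hence $d\in M$, a contradiction. ∎

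Two questions are left open here. Does CLS alone imply that the symmetric mantle satisfies ZF? Does KWP alone imply that symmetric grounds are downward directed?
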